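\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Alg}{\textsc{Alg}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\Onl}{\textsc{Onl}}
\newcommand{\Simple}{\textsc{Simple}}

\begin{document}

\title{Combinatorial Prophet Inequalities over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a prophet inequality over time, goods are lent to customers who arrive one by one, and the length of each lease is fixed when it starts. Tight bounds are known for a single good. We determine the optimal ratio for markets with arbitrarily many goods, in which customers have XOS valuations from independent, possibly different distributions and arrive in random order. As the number of customers tends to infinity, the ratio is exactly $\gamma\approx 0.59888$, where $1/\gamma$ is the positive root of $\sum_{k\ge2}(k-1)z^k/(k!)^2=1$.

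Our algorithm achieves $\gamma\, n/(n+1)$ for every number $n$ of customers. It does so even if each good can be shared subject to its own matroid, and even against a prophet who reassigns all goods in every step. The matching upper bound already holds for identically distributed customers and one copy of each good.
\end{abstract}

\section{Introduction}

A prophet inequality compares a gambler, who inspects independent random values in sequence and may keep one, with a prophet, who knows all values from the start. The gambler can always secure half of the prophet's expected value~\cite{KS}. Much of the interest in this fact comes from markets, where the values belong to customers and the gambler is a seller. The theory has therefore been extended to many goods and to customers who value bundles.

Many goods are lent rather than sold. Abels, Pitschmann, and Schmand~\cite{APS} modelled this by letting one customer arrive in each of $n$ steps. The lender may give a single good to the current customer for any number of steps and earns the customer's value in each of them. A lease cannot be revoked, so a long one may block a better customer. For i.i.d.\ values and $n\to\infty$, they proved a ratio of $0.598$, and they proposed non-identical distributions as the next question.

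A rental fleet or a data center has many goods, and its customers differ in the bundles they want. This creates a difficulty that does not occur in a sale. The best assignment of the goods to the first $k$ customers changes with $k$, and the prophet profits from these assignments one after another. There is thus no single offline allocation for the lender to imitate. We show how to imitate all of them, and we find the exact loss for XOS valuations in random order.

\subsection{Related Work}

For the sale of one good to i.i.d.\ customers, the optimal ratio is approximately $0.745$~\cite{HK,CFHOV}. In a fixed order, the ratio $1/2$ extends to matroids, by Kleinberg and Weinberg~\cite{KW}, and to XOS valuations, by Feldman, Gravin, and Lucier~\cite{FGL}. Correa and Cristi~\cite{CC} obtained a constant for subadditive valuations. In random order, Ehsani et al.~\cite{EHKS} achieved $1-1/e$ for matroids and for XOS valuations. Esfandiari and Hajiaghayi~\cite{EH} showed that $1-1/e$ is optimal for XOS valuations, even with i.i.d.\ customers, but not for matroids.

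Over time, Abels et al.~\cite{APS} complemented their algorithm with an upper bound of approximately $0.618$. Perez-Salazar and Verdugo~\cite{PV} characterized the asymptotically optimal ratio for one good and i.i.d.\ values by a differential equation. The current version of their paper evaluates it numerically as approximately $0.6094$. Cristi and Oren~\cite{CO} proved the ratio $1/2$ for one good and non-identical distributions in a fixed order, as part of a framework for online paths in graphs. Feng, Niazadeh, and Saberi~\cite{FNS} obtained $1/2$ for several reusable resources whose rental durations are not chosen by the lender. Disser et al.~\cite{Disser} studied a cost minimization variant. We know of no earlier over-time guarantee above $1/2$ for non-identical customers, for XOS valuations, or for general matroids.

\subsection{Our Contribution}

Our main result is that the optimal ratio for XOS customers in random order tends to $\gamma\approx0.59888$. This constant is defined by a Bessel function, and it plays the role for lending that $1-1/e$ plays for selling. Thus the guarantee $0.598$ of~\cite{APS} needs neither a single good nor identical distributions. For one good and non-identical distributions in random order, the optimal asymptotic ratio lies between $0.5988$ and the i.i.d.\ value $0.6094$. With many goods, identical distributions give no advantage over random order, and the ratio is strictly below that of one good with i.i.d.\ values.

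The algorithm imitates the prophet backwards. It evaluates each arriving customer in a simulated market, which contains everybody at the start and then shrinks to nothing. The price of a good is an integral over the market sizes that are still to come. We use the exchange inequality of~\cite{KW}, and the random arrival times, fading prices, and customer removal argument of~\cite{EHKS}. Computing offers from supporting clauses in a sampled market follows~\cite{FGL,KRTV}. The new ingredients are the integral over market sizes, the schedule by which the market shrinks, and an analysis that bounds the welfare of each customer's arrival step.

For the upper bound, we turn a correlated sequence of values into an XOS market in which the prophet can use the correlation and an online algorithm cannot. Indexing clauses by type profiles adapts the construction of~\cite{EH} for sales. We apply it to a maximally dependent sequence in the sense of Lai and Robbins~\cite{LR}, whose marginal distribution we derive in closed form from the same Bessel function.

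The constant is sharp for the class of XOS markets as $n\to\infty$. We do not claim that it is sharp for one good or for one matroid, and we do not address running time. As a warm-up, we show by a standard argument that a fixed arrival order allows the ratio $1/2$ and no more.

\section{The Model}

Write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. There are $n$ customers, $n$ steps, and $m$ goods. Customer $i$ has a valuation $v_i\colon 2^{[m]}\to\mathbb{R}_{\ge0}$. The valuations are drawn independently from known distributions with $\E[v_i([m])]<\infty$. Each valuation is \emph{XOS}: it is the maximum of finitely many non-negative additive functions, called \emph{clauses}. A clause $c$ of $v$ \emph{supports} a bundle $S$ if $c(S)=v(S)$. This class contains all monotone submodular valuations that vanish on the empty set.

Each good $j$ comes with a matroid $M_j$ on $[n]$. The customers who hold $j$ in the same step must form an independent set of $M_j$. A \emph{single-copy} good can be held by any one customer at a time. A uniform matroid of rank $k$ describes a good with $k$ copies.

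In each step, one customer arrives and reveals her identity and her valuation. Suppose that $r$ steps remain, including the current one. For each good, the algorithm irrevocably chooses a lease length $\ell\in\{0,\dots,r\}$. The customer then holds that good for $\ell$ consecutive steps, beginning with the current one. The \emph{welfare} of a step is the sum of the customers' values for the bundles they hold in it. We write $\Alg$ for the sum of the welfare over all steps. We write $\Opt$ for the largest such sum that can be reached by choosing the leases with knowledge of all valuations and of the order. One single-copy good and i.i.d.\ customers give the model of~\cite{APS}.

Except in Section~\ref{sec:simple}, the customers arrive in a uniformly random order that is independent of the valuations. Let $\rho_n$ be the infimum, over all instances with $n$ customers and $\E[\Opt]>0$, of the best ratio $\E[\Alg]/\E[\Opt]$ of a randomized online algorithm.

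Let $W_k$ be the expected maximum welfare of a feasible allocation to the first $k$ customers to arrive. Only these customers can hold goods in step $k$, so
\begin{equation}\label{eq:benchmark}
\E[\Opt]\le\sum_{k=1}^n W_k .
\end{equation}
Throughout, optimal solutions and supporting clauses are selected by fixed measurable rules.

\section{Structure of the Optimal Constant}\label{sec:constant}

Both of our bounds are built from the function
\[
B(z)=\sum_{k\ge0}\frac{z^k}{(k!)^2},
\]
which equals $I_0(2\sqrt z)$ for the modified Bessel function $I_0$. Comparing coefficients gives
\begin{equation}\label{eq:bessel}
(zB')'=zB''+B'=B .
\end{equation}
The equation $zB'(z)=B(z)$ is equivalent to $\sum_{k\ge2}(k-1)z^k/(k!)^2=1$. This sum increases from $0$ to infinity, so there is a unique positive root $u$. The sum is approximately $0.99989$ at $z=1.6697$ and $1.00003$ at $z=1.6698$. We set
\[
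\gamma=1/u\approx0.59888,\qquad \beta=B(u)\approx3.51 .
\]

\begin{theorem}\label{thm:main}
We have $\gamma\,\frac{n}{n+1}\le\rho_n\le\gamma+O(n^{-1/2})$. In particular, $\lim_{n\to\infty}\rho_n=\gamma$.
\end{theorem}

The two inequalities are Theorems~\ref{thm:upper} and~\ref{thm:onl} below. Their proofs use four functions of $z\in[0,u]$:
\[
s=\frac{B}{\beta},\qquad \tau=\frac{zB'}{\beta},\qquad
\theta=B-\frac{z(B')^2}{B},\qquad \psi=\frac{\beta B'}{B}.
\]
When a fraction $s$ of the time is left, our algorithm simulates a market of size $\tau$. In the hard instance, $\theta$ is the threshold at that time, and $\psi$ measures the expected excess over it.

\begin{lemma}\label{lem:functions}
The following statements hold on $[0,u]$.
\begin{enumerate}
\item[(i)] The function $s$ increases strictly from $1/\beta$ to $1$, and $\tau$ increases strictly from $0$ to $1$. Moreover, $\tau'=s$ and $zs'=\tau$.
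\item[(ii)] We have $\theta+\tau\psi=B$ and $s\psi=B'$.
\item[(iii)] The function $\theta$ increases strictly, with $\theta(0)=1$ and $\theta(u)<\beta$.
\item[(iv)] We have $(s\theta)'=s'B'$ and $\int_0^u B\tau'\,dz=u\,\theta(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i) and (ii) follow from the definitions, Equation~\eqref{eq:bessel}, and $uB'(u)=\beta$.

For (iii), let $\lambda=B'/B$. By~\eqref{eq:bessel}, $z\lambda'=1-\lambda-z\lambda^2$, and the power series gives $\lambda'(0)=-1/2$. Suppose that $\lambda'$ has a first positive zero $z_0$. Differentiating the identity at $z_0$ yields $z_0\lambda''(z_0)=-\lambda(z_0)^2<0$. Then $\lambda'$ is positive just before $z_0$, a contradiction. Hence $\psi'=\beta\lambda'<0$. Now differentiate $\theta+\tau\psi=B$ and use $\tau'\psi=s\psi=B'$. This gives $\theta'=-\tau\psi'$, which is positive for $z>0$. The claims about the endpoints follow from the definition of $\theta$.

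For (iv), we have $s\theta=(B^2-z(B')^2)/\beta$, and by~\eqref{eq:bessel},
\[
\bigl(B^2-z(B')^2\bigr)'=2BB'-BB'-B'(B-B')=(B')^2 .
\]
Thus $(s\theta)'=(B')^2/\beta=s'B'$. It follows that $(zs\theta)'=s\theta+z(B')^2/\beta=B^2/\beta=B\tau'$. Integrating from $0$ to $u$ gives the last claim.
\end{proof}

\section{A Simple Lower Bound for a Fixed Arrival Order}\label{sec:simple}

We first examine what is possible without random order. In this section, customer $i$ arrives in step $i$. The argument is the simulation technique used for reusable resources and online paths in~\cite{FNS,CO}, applied to each good separately. Let $\varphi_{ij}$ be the probability that good $j$ is free at the start of step $i$ under Algorithm~\ref{alg:simple}. These numbers are defined recursively in $i$.

\begin{algorithm}[ht]
\caption{\Simple}\label{alg:simple}
\For{$i=1,\dots,n$}{
draw fresh valuations for all customers other than $i$\;
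let $\ell_{ij}$ be the length of $i$'s lease of good $j$ in the prophet's solution for these valuations and $v_i$\;
lend each free good $j$ for $\ell_{ij}$ steps with probability $1/(2\varphi_{ij})$\;
}
\end{algorithm}

\begin{theorem}\label{thm:simple}
For single-copy goods and a fixed order, $\E[\Simple]\ge\frac12\E[\Opt]$. No larger constant is possible, even for one good.
\end{theorem}

\begin{proof}
We show by induction on $i$ that $\varphi_{ij}\ge1/2$. Suppose that this holds for all $h<i$. Whether $j$ is free in step $h$ is independent of the profile simulated in that step. So, conditioned on this profile, the proposed lease is granted with probability exactly $1/2$. Therefore
\[
1-\varphi_{ij}=\frac12\sum_{h<i}\Prob[\ell_{hj}>i-h].
\]
Each simulated profile has the distribution of the true profile. The sum is thus the probability that, in the prophet's solution, an earlier customer holds $j$ in step $i$. It is at most $1$, which completes the induction.

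Fix a customer, her simulated profile, and a step $k$. Take the clause that supports her simulated bundle in step $k$. She holds each good of this bundle in step $k$ with probability $1/2$, so her expected value is at least half the value of the bundle. Summing over customers and steps proves the guarantee.

For the second claim, let the first customer have value $1$. Let the second have value $1/\varepsilon$ with probability $\varepsilon$ and value $0$ otherwise, and let all others have value $0$. Every online algorithm earns at most $n$ in expectation, and the prophet earns at least $(1-\varepsilon)n+n-1$. The ratio tends to $1/2$ as $\varepsilon\to0$ and $n\to\infty$.
\end{proof}

\begin{remark}
In a fixed order, any $\rho$-competitive algorithm for selling yields a $\rho/8$-competitive algorithm for lending. By~\cite{KW,CC}, this gives constant ratios for one good with a matroid, and for subadditive customers with single-copy goods.
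\end{remark}

Indeed, let block $h\ge0$ consist of the steps in which $r$ steps remain, for $2^h\le r<2^{h+1}$. Let $V_h$ be the expected maximum one-step welfare of the customers in this block. Then $\E[\Opt]\le\sum_h2^{h+1}V_h$. Choose a parity at random and run the selling algorithm in each block $h$ of that parity. Let its leases last until the end of block $h-1$, or for one step if $h=0$. Every block that is used starts with all goods free, and its leases last at least $2^{h-1}$ steps. The expected total welfare is at least $\frac12\sum_h\rho\,2^{h-1}V_h\ge\frac{\rho}{8}\E[\Opt]$.

\section{Upper Bound on the Combinatorial Prophet Inequality over Time}\label{sec:upper}

We return to random order and show that $\gamma$ cannot be improved.

\begin{theorem}\label{thm:upper}
For every $n$, there is an instance with $n$ i.i.d.\ XOS customers and finitely many single-copy goods on which every online algorithm satisfies $\E[\Alg]\le(\gamma+O(n^{-1/2}))\,\E[\Opt]$.
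\end{theorem}

We first construct a distribution of values for one good and then build a market from it. Define $\nu\colon(0,\infty)\to[1,\beta]$ by
\[
\nu(q)=\beta\quad\text{for }q\le1,\qquad\qquad
\nu(1/\tau(z))=\theta(z)\quad\text{for }0<z<u .
\]
By Lemma~\ref{lem:functions}, this function is well defined and non-increasing.

\begin{lemma}\label{lem:nu}
For $0<z\le u$, we have $\int_0^{1/\tau(z)}\nu(q)\,dq=B(z)/\tau(z)$. For $0\le z\le u$, we have $\int_0^\infty(\nu(q)-\theta(z))^+\,dq=\psi(z)$.
\end{lemma}

\begin{proof}
Both sides of the first identity equal $\beta$ at $z=u$. For $0<z<u$, the left side has derivative $-\theta s/\tau^2$. By Lemma~\ref{lem:functions}, the right side has derivative
\[
\frac{B'\tau-Bs}{\tau^2}=\frac{s(\tau\psi-B)}{\tau^2}=-\frac{\theta s}{\tau^2}.
\]
This proves the first identity. For $z>0$, the second integrand vanishes beyond $q=1/\tau(z)$ and equals $\nu(q)-\theta(z)$ before that point. Its integral is therefore $(B-\theta)/\tau=\psi$. The case $z=0$ follows by monotone convergence.
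\end{proof}

For $0<x\le n^{-1/2}$, let $\xi(x)$ be $\nu(nx)$ rounded down to a multiple of $1/n$. For $x>n^{-1/2}$, let $\xi(x)=0$. Set $X=\xi(U)$, where $U$ is uniform on $(0,1]$. Then $X$ takes finitely many values in $[0,\beta]$, and by Lemma~\ref{lem:nu},
\begin{equation}\label{eq:X}
\E[X]\le\frac{\beta}{\sqrt n},\qquad
\E[(X-\theta(z))^+]\le\frac{\psi(z)}{n}\quad\text{for all }z\in[0,u].
\end{equation}
The next two lemmas describe what the prophet and an online algorithm will obtain from this distribution.

\begin{lemma}\label{lem:coupling}
There are dependent random variables $X_1,\dots,X_n$, each distributed as $X$, with
\[
\sum_{k=1}^n\E\Bigl[\max_{i\le k}X_i\Bigr]\ge n\,u\,\theta(u)-\beta\sqrt n-1 .
\]
\end{lemma}

\begin{proof}
We construct uniform variables $U_1,\dots,U_n$ on $(0,1]$ such that $\min_{i\le k}U_i$ is uniform on $(0,1/k]$ for every $k$. Start with a uniform $U_1$, and let $k\ge2$. The minimum of $U_1,\dots,U_{k-1}$ exceeds $1/k$ with probability $1/k$. In that case, draw $U_k$ uniformly from $(0,1/k]$. Otherwise, draw it uniformly from $(1/k,1]$. Then $U_k$ is uniform on $(0,1]$, and in both cases the new minimum is uniform on $(0,1/k]$.

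Set $X_i=\xi(U_i)$, and define $b\colon[0,1]\to[1,\beta]$ by $b(\tau(z))=B(z)$. Since $\xi$ is non-increasing, Lemma~\ref{lem:nu} gives, for $k\ge\sqrt n$,
\[
\E\Bigl[\max_{i\le k}X_i\Bigr]\ge k\int_0^{1/k}\nu(nx)\,dx-\frac1n=b(k/n)-\frac1n .
\]
The function $b$ is increasing, so $\sum_{k=1}^n b(k/n)\ge n\int_0^1b(x)\,dx=n\,u\,\theta(u)$ by Lemma~\ref{lem:functions}(iv). The terms with $k<\sqrt n$ contribute at most $\beta\sqrt n$ to this sum.
\end{proof}

\begin{lemma}\label{lem:thresholds}
There are numbers $1=\theta_0\le\theta_1\le\dots\le\theta_n=\theta(u)$ such that $H_r=r\theta_r$ satisfies
\[
H_{r+1}-H_r\ge r\,\E[(X-\theta_r)^+]\qquad\text{for }0\le r<n .
\]
\end{lemma}

\begin{proof}
Let $z(y)=0$ for $0\le y\le1/\beta$, and let $z(y)$ solve $s(z)=y$ for $1/\beta\le y\le1$. Put $\Theta(y)=\theta(z(y))$ and $Y(y)=y\,\psi(z(y))$.

On the first interval, $\Theta(y)=1$ and $Y(y)=\beta y\le1$. On the second interval, Lemma~\ref{lem:functions} shows that $Y(y)=B'(z(y))\ge1$ and that the derivative of $y\Theta(y)$ equals $Y(y)$. Hence $Y$ is non-decreasing, and the continuous function $y\Theta(y)$ has derivative at least $Y(y)$ on both intervals.

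Set $\theta_r=\Theta(r/n)$. These numbers are non-decreasing by Lemma~\ref{lem:functions}(iii). Using~\eqref{eq:X},
\[
H_{r+1}-H_r\ge n\int_{r/n}^{(r+1)/n}Y(y)\,dy\ge Y(r/n)\ge r\,\E[(X-\theta_r)^+].\qedhere
\]
\end{proof}

We now build the market. There are $K=n^5$ \emph{types}, and each customer independently receives a uniformly random type. For every \emph{profile} $a\in[K]^n$, take an independent copy of the vector $(X_1,\dots,X_n)$ from Lemma~\ref{lem:coupling}. Let $(\Omega,\pi)$ be the finite probability space of all these copies. A point $\omega\in\Omega$ thus specifies a vector $(\omega^a_1,\dots,\omega^a_n)$ for each profile $a$. The goods are the points of $\Omega$. A customer of type $d\in[K]$ has the XOS valuation
\[
v^d(S)=\max_{(a,i)\,:\,a_i=d}\ \sum_{\omega\in S}\pi(\omega)\,\omega^a_i .
\]
The prophet can use clauses that all belong to the realized profile. An online algorithm sees a random type, and the following lemma shows that none of its clauses is much better aligned with the free goods than an independent one would be.

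\begin{lemma}\label{lem:decorrelate}
For every $R\subseteq\Omega$ and every function $g\colon[0,\beta]\to[0,\beta]$,
\[
\frac1K\sum_{d=1}^K\ \max_{(a,i)\,:\,a_i=d}\ \sum_{\omega\in R}\pi(\omega)\,g(\omega^a_i)
\le\pi(R)\,\E[g(X)]+\frac{\beta}{n^2}.
\]
\end{lemma}

\begin{proof}
Fix a maximizing pair $(a(d),i(d))$ for each type $d$. On $(\Omega,\pi)$, define
\[
Z_d(\omega)=g\bigl(\omega^{a(d)}_{i(d)}\bigr)-\E[g(X)],\qquad Z=\frac1K\sum_{d=1}^KZ_d .
\]
Each $Z_d$ has mean zero and absolute value at most $\beta$. The variables $Z_d$ and $Z_{d'}$ are independent unless $a(d)=a(d')$. A profile contains at most $n$ types, so for each $d$ there are at most $n$ such $d'$. Hence $\E_\pi[Z^2]\le n\beta^2/K=\beta^2/n^4$. The left side of the claim equals $\pi(R)\E[g(X)]+\E_\pi[\mathbf 1_RZ]$, and the Cauchy--Schwarz inequality bounds the last term by $\beta/n^2$.
\end{proof}

\begin{lemma}\label{lem:onlineupper}
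In this market, every online algorithm satisfies $\E[\Alg]\le n\,\theta(u)+\beta\sqrt n+\beta$.
\end{lemma}

\begin{proof}
At the start of a step, let $r_\omega$ be the number of remaining steps in which good $\omega$ is not yet lent. We use the potential $P=\sum_\omega\pi(\omega)H_{r_\omega}$. It starts at $H_n=n\,\theta(u)$ and ends at $0$.

Condition on the history before a step in which $r$ steps remain, and let $R$ be the set of free goods. Suppose that the arriving customer has valuation $v$ and receives good $\omega\in R$ for $\ell_\omega$ steps. With $S_h=\{\omega\in R:\ell_\omega\ge h\}$, her total value is $\sum_{h=1}^r v(S_h)$.

For $\omega\notin R$, the number $r_\omega$ does not change. For $\omega\in R$, it drops from $r$ to $r-\max\{\ell_\omega,1\}$. Since the thresholds are non-decreasing, $H_{r-1}-H_{r-\ell}\ge(\ell-1)\theta_{r-1}$ for $1\le\ell\le r$. The customer's total value plus the change in $P$ is therefore at most
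\begin{equation}\label{eq:step}
v(S_1)+\sum_{h=2}^r\bigl(v(S_h)-\theta_{r-1}\pi(S_h)\bigr)-\pi(R)(H_r-H_{r-1}).
\end{equation}
Every clause has total weight $\E[X]$, so $v(S_1)\le\E[X]$. If the customer has type $d$, each term of the sum is at most
\[
\max_{(a,i)\,:\,a_i=d}\ \sum_{\omega\in R}\pi(\omega)\,(\omega_i^a-\theta_{r-1})^+ .
\]
The type is uniform and independent of the history. By Lemma~\ref{lem:decorrelate}, the conditional expectation of~\eqref{eq:step} is at most
\[
\E[X]+\frac{(r-1)\beta}{n^2}+\pi(R)\Bigl((r-1)\,\E[(X-\theta_{r-1})^+]-(H_r-H_{r-1})\Bigr).
\]
By Lemma~\ref{lem:thresholds} and~\eqref{eq:X}, this is at most $\beta/\sqrt n+\beta/n$. Summing over the $n$ steps proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Number the customers in order of arrival, and let $a$ be their profile of types. The prophet lends good $\omega$ to the first customer and to each customer $i$ for whom $\omega^a_i$ exceeds all of $\omega^a_1,\dots,\omega^a_{i-1}$. Each lease lasts until the next such customer arrives, or until the end. Evaluating the bundle of customer $i$ with her clause $(a,i)$, the welfare in step $k$ is at least
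\[
\sum_\omega\pi(\omega)\max_{i\le k}\omega^a_i=\E\Bigl[\max_{i\le k}X_i\Bigr].
\]
By Lemmas~\ref{lem:coupling} and~\ref{lem:onlineupper}, for large $n$,
\[
\frac{\E[\Alg]}{\E[\Opt]}\le\frac{n\,\theta(u)+\beta\sqrt n+\beta}{n\,u\,\theta(u)-\beta\sqrt n-1}=\gamma+O(n^{-1/2}).\qedhere
\]
\end{proof}

\section{A Matching Lower Bound on the Combinatorial Prophet Inequality over Time}\label{sec:lower}

We now give an algorithm for arbitrary independent XOS customers and arbitrary matroids. All of its leases last until the final step.

For $\sigma\in[0,1]$, the \emph{sample market of size $\sigma$} is the following experiment. Include each customer independently with probability $\sigma$, and draw fresh valuations for those included. Compute a feasible allocation $(S_i)$ to these customers of maximum one-step welfare, and pick a clause $c_i$ that supports $S_i$. Set $w_{ij}=c_i(\{j\})$ if $i$ is included and $j\in S_i$, and $w_{ij}=0$ otherwise. These weights have three properties.
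\begin{enumerate}
\item[(W1)] Their sum is the maximum welfare of the sample market.
\item[(W2)] For each good $j$, the set $\{i:w_{ij}>0\}$ is independent in $M_j$.
\item[(W3)] An included customer $i$ values each bundle $S$ at no less than $\sum_{j\in S}w_{ij}$.
\end{enumerate}

Let $A$ be independent in $M_j$. An \emph{extension} of $A$ is a set $I$ disjoint from $A$ such that $A\cup I$ is independent. With the expectation taken over the sample market of size $\sigma$, define
\[
f^j_\sigma(A)=\E\Bigl[\max\Bigl\{\sum_{i\in I}w_{ij}: I\text{ is an extension of }A\Bigr\}\Bigr].
\]

Next, let $t^*=1-1/\beta$. For a time $t\in[0,t^*)$, let $z_t\in(0,u]$ solve $s(z_t)=1-t$, and put $\tau_t=\tau(z_t)$. The market size $\tau_t$ starts at $1$ and falls to $0$ as $t\to t^*$. By Lemma~\ref{lem:functions}(i),
\begin{equation}\label{eq:schedule}
\frac{dz_t}{dt}=-\frac{z_t}{\tau_t},\qquad
\frac{d\tau_t}{dt}=-\frac{(1-t)z_t}{\tau_t}.
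\end{equation}
The \emph{potential} of good $j$ and its \emph{price} for customer $i$ are
\[
\Phi^j_t(A)=\frac1{z_t}\int_0^{\tau_t}f^j_\sigma(A)\,d\sigma,\qquad
p^j_t(A,i)=\Phi^j_t(A)-\Phi^j_t(A\cup\{i\}).
\]
If $\{i\}$ is not an extension of $A$, the price is $\infty$.

\begin{algorithm}[ht]
\caption{\Onl}\label{alg:onl}
draw $n$ independent uniform numbers from $[0,1]$ and sort them as $t_1<\dots<t_n$\;
set $A_j\leftarrow\emptyset$ for every good $j$\;
\For{$k=1,\dots,n$}{
let $i$ be the arriving customer, and let $t=t_k$\;
\If{$t<t^*$}{
simulate a fresh sample market of size $\tau_t$ in which $i$ is forced to be included with valuation $v_i$, and call her weights $b_{i1},\dots,b_{im}$ her \emph{bids}\;
\For{every good $j$ with $(1-t)\,b_{ij}>p^j_t(A_j,i)$}{
lend $j$ to $i$ until the end, and add $i$ to $A_j$\;
}
}
}
\end{algorithm}

\begin{theorem}\label{thm:onl}
For every instance with $n$ customers in random order,
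\[
\E[\Onl]\ge\gamma\,\frac{n}{n+1}\sum_{k=1}^nW_k\ge\gamma\,\frac{n}{n+1}\,\E[\Opt].
\]
\end{theorem}

The following intuition, which the proof does not use, explains the schedule. At time $t$, a single-copy good receives positive bids at a total rate of at most $1/\tau_t$. If it were taken at exactly this rate, it would still be free with probability $z_t/u$. A lease starting at time $t$ has length $1-t$. The market of size $\tau_t$ would thus receive the weight $(1-t)(z_t/u)\,dt/\tau_t$, which equals $\gamma\,|d\tau_t|$ by~\eqref{eq:schedule}. The prophet gives this market the weight $|d\tau_t|$.

For the proof, we fix a good $j$ and drop it from the notation until the end of the section. Let $C=\sum_i\E[v_i([m])]$. The function $f_\sigma(A)$ is a polynomial in $\sigma$ with $0\le f_\sigma(A)\le C\sigma$. Also, $\tau_t/z_t=B'(z_t)/\beta\le1/u<1$. Hence
\begin{equation}\label{eq:vanish}
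0\le\Phi_t(A)\le C\tau_t,
\end{equation}
and the potential tends to $0$ as $t\to t^*$. Differentiating with~\eqref{eq:schedule} gives
\begin{equation}\label{eq:derivative}
\partial_t\Phi_t(A)=\frac{\Phi_t(A)-(1-t)f_{\tau_t}(A)}{\tau_t},
\end{equation}
which is bounded in absolute value by $C$.

We first bound the prices. The next lemma is the exchange inequality of~\cite{KW}, applied to our potential. Its proof uses a theorem of Brualdi~\cite{Brualdi}: for any two bases $J$ and $R$ of a matroid, there is a bijection $\phi\colon J\to R$ such that $(R\setminus\{\phi(i)\})\cup\{i\}$ is a basis for every $i\in J$.

\begin{lemma}\label{lem:exchange}
All prices are non-negative. For every extension $I$ of an independent set $A$, we have $\sum_{i\in I}p_t(A,i)\le\Phi_t(A)$.
\end{lemma}

\begin{proof}
Fix non-negative weights $w$, and let $F(A)$ be the maximum weight of an extension of $A$. Every extension of $A\cup\{i\}$ is an extension of $A$, so $F(A\cup\{i\})\le F(A)$.

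The extensions of $A$ are the independent sets of the contraction $M/A$. Let $R$ be a basis of $M/A$ of weight $F(A)$, and enlarge $I$ to a basis $J$ of $M/A$. With Brualdi's bijection $\phi$, the set $R\setminus\{\phi(i)\}$ is an extension of $A\cup\{i\}$. Therefore
\[
\sum_{i\in I}\bigl(F(A)-F(A\cup\{i\})\bigr)\le\sum_{i\in I}w_{\phi(i)}\le F(A).
\]
Both claims follow by taking expectations in the sample market of size $\sigma$, integrating over $\sigma\in[0,\tau_t]$, and dividing by $z_t$.
\end{proof}

Let $g_i(t,A)=\E[((1-t)b_i-p_t(A,i))^+]$ be the expected \emph{surplus} of customer $i$ if she arrives at time $t$ and finds the holders $A$. The expectation is over her valuation and the simulation of her bid. Note that $g_i(t,A)=0$ for $i\in A$. The total surplus pays for the decay of the potential.

\begin{lemma}\label{lem:drift}
For every $t\in[0,t^*)$ and every independent set $A$, we have $\sum_{i=1}^ng_i(t,A)+\partial_t\Phi_t(A)\ge0$.
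\end{lemma}

\begin{proof}
Consider the sample market of size $\tau_t$. Customer $i$ is included with probability $\tau_t$, and in that case her weight $w_i$ is distributed as her bid at time $t$. Otherwise $w_i=0$. Since prices are non-negative,
\[
\tau_t\,g_i(t,A)=\E\bigl[((1-t)w_i-p_t(A,i))^+\bigr].
\]
Let $I$ be a maximum-weight extension of $A$ in this market. Lemma~\ref{lem:exchange} applies to every realization of $I$, so
\[
\tau_t\sum_{i=1}^ng_i(t,A)\ge\E\Bigl[\sum_{i\in I}\bigl((1-t)w_i-p_t(A,i)\bigr)\Bigr]\ge(1-t)f_{\tau_t}(A)-\Phi_t(A).
\]
The claim follows from~\eqref{eq:derivative}.
\end{proof}

Two issues remain. A customer who has already arrived cannot contribute her surplus again. In addition, the true length of a lease is a number of steps, which is correlated with the earlier decisions. We resolve both by looking at the step in which one fixed customer arrives.

\begin{lemma}\label{lem:probe}
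Fix a customer $l$. Let $Q_l$ be the sum of the bids of the customers who hold the good in the step in which $l$ arrives. Then $\E[Q_l]\ge\Phi_0(\emptyset)$.
\end{lemma}

\begin{proof}
Let $T_i$ be the number $t_k$ assigned to the step in which customer $i$ arrives, and set $b_i=0$ if $T_i\ge t^*$. Because the order is uniformly random, the times $T_i$ are independent and uniform on $[0,1]$. A bid depends only on the customer's own time, her valuation, and fresh randomness. Thus the pairs $(T_i,b_i)$ are independent across customers. They determine all decisions about the good.

We consider hypothetical runs that use the same pairs and the same price rule but skip some customers. Let $A^l_t$ be the set of holders just before time $t$ when $l$ is skipped, and let $A^l$ be the final set of that run. Define $A^{l,i}_t$ in the same way when both $l$ and $i$ are skipped.

Before $T_l$, the true run agrees with the run that skips $l$, and the latter is independent of $(T_l,b_l)$. Consequently,
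\begin{equation}\label{eq:split}
\E[Q_l]=\E\bigl[b_l\,\mathbf 1\{l\text{ receives the good}\}\bigr]+\E\Bigl[\sum_{i\in A^l}(1-T_i)\,b_i\Bigr].
\end{equation}
As prices are non-negative, the first term is at least the expected surplus of $l$, which is
\begin{equation}\label{eq:own}
\int_0^{t^*}\E\bigl[g_l(t,A^l_t)\bigr]\,dt .
\end{equation}

In the second term, we write each $(1-T_i)b_i$ as the price charged to $i$ plus her surplus. The function $t\mapsto\Phi_t(A^l_t)$ starts at $\Phi_0(\emptyset)$ and tends to $0$ by~\eqref{eq:vanish}. At each lease, it jumps down by the price. The prices therefore sum to
\begin{equation}\label{eq:prices}
\Phi_0(\emptyset)+\int_0^{t^*}(\partial_t\Phi_t)(A^l_t)\,dt .
\end{equation}
If customer $i\ne l$ arrives at time $t$, she finds the holders $A^{l,i}_t$, and this set is independent of $(T_i,b_i)$. Her expected surplus is thus
\begin{equation}\label{eq:others}
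\int_0^{t^*}\E\bigl[g_i(t,A^{l,i}_t)\bigr]\,dt\ge\int_0^{t^*}\E\bigl[g_i(t,A^l_t)\bigr]\,dt .
\end{equation}
The inequality holds for each outcome and each $t$. If $i\in A^l_t$, then $g_i(t,A^l_t)=0$. If $i\notin A^l_t$, then $i$ has not affected the run before time $t$, and $A^l_t=A^{l,i}_t$.

Substituting~\eqref{eq:own}, \eqref{eq:prices}, and~\eqref{eq:others} into~\eqref{eq:split} yields
\[
\E[Q_l]\ge\Phi_0(\emptyset)+\int_0^{t^*}\E\Bigl[\sum_{i=1}^ng_i(t,A^l_t)+(\partial_t\Phi_t)(A^l_t)\Bigr]dt .
\]
The integrand is non-negative by Lemma~\ref{lem:drift}.
\end{proof}

It remains to add up the goods and the steps.

\begin{proof}[Proof of Theorem~\ref{thm:onl}]
The leases are feasible because each $A_j$ remains independent. By (W3), the welfare of a step is at least the sum, over all goods, of the bids of their holders. Every step is the arrival step of exactly one customer. Since $z_0=u$ and $\tau_0=1$, Lemma~\ref{lem:probe} gives
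\[
\E[\Onl]\ge n\sum_{j=1}^m\Phi^j_0(\emptyset)=\gamma\,n\int_0^1\sum_{j=1}^mf^j_\sigma(\emptyset)\,d\sigma .
\]
By (W1) and (W2), the integrand is the expected maximum welfare of the sample market of size $\sigma$. Conditioned on containing $k$ customers, this market is a uniformly random set of size $k$, just like the first $k$ arrivals. Hence
\[
\int_0^1\sum_{j=1}^mf^j_\sigma(\emptyset)\,d\sigma
=\sum_{k=1}^nW_k\int_0^1\binom nk\sigma^k(1-\sigma)^{n-k}\,d\sigma
=\frac1{n+1}\sum_{k=1}^nW_k .
\]
Together with~\eqref{eq:benchmark}, this proves the theorem, and with Theorem~\ref{thm:upper} it proves Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

For XOS customers in random order, the optimal prophet inequality over time tends to $\gamma\approx0.59888$. The upper bound allows leases of every length, while the algorithm uses only leases that last until the end. Shorter leases therefore do not improve the asymptotic worst-case ratio.

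For one good with an arbitrary matroid, the algorithm can be run with posted prices. Replace each bid by the customer's value. This can only increase $g_i$, so Lemmas~\ref{lem:drift} and~\ref{lem:probe} remain valid. A customer who arrives at time $t<t^*$ is then offered a lease until the end at the price $p_t(A,i)/(1-t)$ per step, and her own best response is the decision of the algorithm.

Three questions remain open. What is the exact constant for one good and non-identical distributions in random order? Does the ratio $1/2$ in a fixed order extend from single-copy goods to all matroids? Can item prices achieve $\gamma$ when there are many goods?

\end{document}
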